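# Area law and multifractality in the weakly measured critical Ising ground state at every measurement strength: a non-perturbative analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the critical quantum Ising chain after one round of weak spin measurements with Born-rule outcomes. This problem has been treated by an $\epsilon$ expansion, by numerics, and by field theory near the projective limit. Using correlation inequalities and a rigorous coarse-graining argument, we prove the following for every measurement strength strictly between zero and projective. (i) The averaged connected spin correlation function decays as $r^{-9/4+o(1)}$. (ii) Its moments are multifractal, with scaling dimensions obeying $N/2+5/8\le X_N\le N+1/8$ for all real $N\ge1$. (iii) The averaged entanglement entropies of Rényi index $n\ge1$ obey an area law, so their effective central charges vanish. (iv) The size-independent part of the Shannon entropy of the measurement record equals its projective value.

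## I. Introduction

A single round of local measurements can change the long-distance properties of a quantum critical ground state [1,2]. When the measurement is relevant under the renormalization group (RG) and no outcome is postselected, the infrared physics is that of a strongly coupled random defect. Patil and Ludwig [3] analyzed two such problems by an $\epsilon$ expansion in the series of minimal models. One of them, the critical Ising chain under $\hat\sigma^z$ measurements, is the subject of this paper. Their expansion gives a fixed point at finite measurement strength, with multifractal correlations, effective central charges $c_n^{(\rm eff)}$, and an effective boundary entropy $S_{\rm eff}$. The Ising chain, however, sits at $\epsilon=3/4$, where the truncated series gives $c_1^{(\rm eff)}=1/2-9\pi/32<0$.

Kumar, Patil, Ludwig and Vasseur [4] subsequently found numerically that the Ising flow runs to the projective fixed point, with area-law entanglement. Khanna, Murciano and Vasseur [5] described that fixed point by boundary conformal field theory. They argued that the $N$th moment of the connected correlation function decays with exponent $2N+1/4$ for odd $N$ and $2N$ for even $N$. Series for the projective value of $S_{\rm eff}$, first found numerically in Ref. [6], appear in Refs. [5,7], and monotonicity of $S_{\rm eff}$ along the flow is addressed in Ref. [8]. To our knowledge, it has not been proved that weak measurements reach the projective fixed point. Local stability of that point would not suffice, since another fixed point could intervene.

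Here we control the flow from an arbitrarily small measurement strength. Let
$$G_{ij}=\langle\hat\sigma^z_i\hat\sigma^z_j\rangle_{\vec m}-\langle\hat\sigma^z_i\rangle_{\vec m}\langle\hat\sigma^z_j\rangle_{\vec m}$$
in the state with record $\vec m$, and let an overbar denote the Born average. On the infinite chain, for every real $N\ge1$ and every $\eta>0$, we prove
$$c\,r^{-2N-1/4}\ \le\ \overline{G_{0r}^{\,N}}\ \le\ C\,r^{-N-5/4+\eta},\qquad r\ge2. \tag{1}$$
Writing $\overline{G_{0r}^{\,N}}\sim r^{-2X_N}$, this means
$$X_1=\frac98,\qquad \frac N2+\frac58\le X_N\le N+\frac18 . \tag{2}$$
For $N>1$ the bounds apply to both the upper and the lower limit defining $X_N$. They give $X_N<NX_1$, which proves multifractality.

For intervals $A$ of a ring of $L$ sites, we prove the area law
$$\sup_{L,A}\ \overline{S_{n,A}}<\infty,\qquad n\ge1. \tag{3}$$

Finally, for measurements with finitely many outcomes, we prove
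$$S_{\rm Shannon}(L)=S^{\rm proj}_{\rm Shannon}(L)+aL+O(L^{-1/30}), \tag{4}$$
where $a$ is non-universal and $S^{\rm proj}_{\rm Shannon}$ refers to projective measurements.

Three facts drive the proof. Any nonzero measurement makes the averaged susceptibility finite. A line of pinned spins transmits influence no better than a free boundary, whose exponent is $1/2$. On Born average, reflection symmetry improves this exponent to $9/8$. The first two facts make the information missed by a weak measurement at most marginal, and the third makes it irrelevant.

Sections II and III define the model and the measurements. Section IV establishes the flow. Sections V, VI and VII derive Eqs. (1), (3) and (4), and Section VIII discusses what remains open. Four technical steps are given in the appendices.

## II. The Critical Ising Chain

On a ring of $L$ sites let
$$H=-\sum_j\left(\hat\sigma^z_j\hat\sigma^z_{j+1}+\hat\sigma^x_j\right)-E_0 , \tag{5}$$
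with $E_0$ chosen so that the ground state $|0\rangle$ has zero energy. Its amplitudes $\psi(\sigma)$ in the $\hat\sigma^z$ basis are positive. For $L\to\infty$, the exact solution [9] and Kramers–Wannier duality give
$$\langle\hat\sigma^z_0\hat\sigma^z_r\rangle=\Big\langle\prod_{j=1}^r\hat\sigma^x_j\Big\rangle\asymp r^{-1/4},\qquad -\langle\hat\sigma^y_0\hat\sigma^y_r\rangle=\frac{\langle\hat\sigma^z_0\hat\sigma^z_r\rangle}{4r^2-1}, \tag{6}$$
where $\asymp$ means equality up to bounded factors.

The imaginary-time path integral is a probability measure $\mu$ on spins $\sigma(x,\tau)=\pm1$. We call the slice $\tau=0$ *the line*; its spins $\sigma_i$ have distribution $\psi^2$. The measure $\mu$ is the limit of planar ferromagnetic Ising models as the time step goes to zero [10]. We derive identities and inequalities between partition functions on these finite graphs, and then pass to the limit.

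The positive constants $c,C$ may depend on the measurement, on $N$ and on $\eta$. They never depend on lengths, outcomes, or the set $\Pi$ introduced below. Radii are rounded to integers.

## III. Measurement Protocol and Sum Rule

### A. Measuring $\hat\sigma^z_i$ on all sites

We label the outcomes by $m\in[-1,1]$ and use the Kraus operators
$$\hat K_{i,m}=(1+m\hat\sigma_i^z)^{1/2},\qquad \int\rho(dm)\,\hat K_{i,m}^\dagger\hat K_{i,m}=1, \tag{7}$$
where $\rho$ is any symmetric probability measure. The strength is $\kappa=\int m^2\rho(dm)$, and we assume only that $0<\kappa<1$. The binary protocol of Refs. [3,4] has $m=\pm2\lambda/(1+\lambda^2)$, and the continuous protocol of Ref. [3] has $m=\tanh2t$.

The Born density with respect to $\prod_i\rho(dm_i)$ is
$$P(\vec m)=\sum_\sigma\psi(\sigma)^2\prod_i(1+m_i\sigma_i). \tag{8}$$
Thus the record is obtained by drawing $\sigma$ from $\mu$ and reading each spin on the line with independent noise. The conditional distribution $\mu_h$ of the spins is the Ising model with fields $h_i=\operatorname{arctanh}m_i$ on the line. The measured state has amplitudes $\sqrt{\mu_h(\sigma)}$.

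We also need protocols in which a fixed set $\Pi$ of sites is measured projectively in addition, so that $h_i=\pm\infty$ on $\Pi$. Their Born average is denoted by $E_\Pi$, and Bayes' rule gives $E_\Pi\,\mu_h=\mu$. When the whole line is pinned to $\sigma$, we replace the subscript $h$ by $\sigma$ and write $E_{\rm pr}$ for the average.

### B. Positivity and the sum rule

The measure $\mu_h$ and its marginals satisfy the FKG lattice condition [11]. Hence increasing functions have non-negative covariance, and their conditional expectations increase with the conditioned spins. The law of total covariance then gives
$$G_{ij}\ge\mu_h\big[\mathrm{Cov}_h(\sigma_i,\sigma_j\mid\sigma_\Pi)\big]\ge0,\qquad E_\Pi G_{ij}\le\overline{G_{ij}} . \tag{9}$$

Given $\sigma$, the errors $\sigma_i-m_i/\kappa$ are independent, with mean zero and variance $(1-\kappa)/\kappa$. The conditional mean minimizes the mean-square error, so
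$$\overline{\mathrm{Var}_h(\sigma_1+\dots+\sigma_n)}\le n(1-\kappa)/\kappa .$$
On the infinite chain we divide by $n$, use Eq. (9), and let $n\to\infty$. This yields
$$\sum_j\overline{G_{0j}}\le\frac{1-\kappa}{\kappa},\qquad\text{hence}\qquad \chi(b):=\sum_{|j|>b}\overline{G_{0j}}\xrightarrow[b\to\infty]{}0 . \tag{10}$$
This is the only place where $\kappa>0$ enters.

## IV. Effective Couplings and Flow to the Projective Fixed Point

### A. The effective coupling across an annulus

For disjoint space-time sets $A,B$, let $Z_h(\xi,\zeta)$ be the partition function with spins $\xi$ on $A$ and $\zeta$ on $B$, omitting the fields on $A\cup B$. Define
$$J_h(A,B)=\frac14\ln\frac{Z_h(+,+)Z_h(-,-)}{Z_h(+,-)Z_h(-,+)},\qquad F(\xi)=\ln\frac{Z_h(\xi,+)}{Z_h(\xi,-)} . \tag{11}$$
Up to normalization, $J_h$ is the surface tension used for the random-field Ising model in Ref. [12]. It has three general properties.

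(a) By the FKG lattice condition, both functions $F(\xi)\pm\ln[Z_h(\xi,\zeta)/Z_h(\xi,\zeta')]$ increase with $\xi$. Therefore *every* cross ratio of $Z_h$ lies in $[e^{-4J_h},e^{4J_h}]$. This remains true after averaging over $\xi$ or $\zeta$ with non-negative weights. Hence $J_h$ grows when $A$ or $B$ is enlarged, and changing the spins on $B$ changes probabilities on $A$ by a factor of at most $e^{4J_h}$.

(b) Birkhoff's theorem [13] states that a positive kernel with largest cross ratio $e^{4J}$ has contraction coefficient exactly $\tanh J$ in Hilbert's projective metric. Thus, if $D$ separates $A$ from $B$,
$$\tanh J_h(A,B)\le\tanh J_h(A,D)\,\tanh J_h(D,B). \tag{12}$$

(c) Ding, Song and Sun [14] proved that $\mathrm{Cov}_h(\sigma_u,\sigma_v)\le\langle\sigma_u\sigma_v\rangle_{h=0}$ on every finite ferromagnetic graph, for fields of arbitrary signs. Contract $A$ and $B$ to two vertices, and choose the fields there so that both magnetizations vanish. The covariance is then $\tanh J_h$, so $J_h\le J_0$. Pinned spins act as fields on their neighbors, and may be deleted from the graph before making this comparison.

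Let $\Lambda_r(i)$ be the square box of radius $r$ centered at $(i,0)$, and set
$$T_h(i;r,R)=\tanh J_h\big(\partial\Lambda_r(i),\partial\Lambda_R(i)\big). \tag{13}$$
We omit $i$ when $i=0$, and put $T_h=1$ if $R<2r$. This quantity depends only on the fields within the annulus. Appendix A combines (c) with known crossing estimates to show, for all $h$ and $\sigma$,
$$T_h(r,2r)\le1-c,\qquad T_h(r,R)\le C(r/R)^{1/8},\qquad T_\sigma(r,R)\le C(r/R)^{1/2}. \tag{14}$$
In particular, $\mu_h$ has a unique infinite-volume limit. We will repeatedly use the following three observations.

*Mixing.* Suppose an annulus of ratio 2 separates two regions. By (a) and Eq. (14), any change in one region multiplies probabilities in the other by a factor between $c$ and $C$. For sets so separated, $J_h\le C\tanh J_h$. Applied to $\mu$, mixing gives $E_\Pi[UV]\le C\,E_\Pi U\,E_\Pi V$ for non-negative functions of the outcomes in the two regions. It also shows that averages within a box of radius at most $L/8$ are comparable on the ring and on the infinite chain.

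*Finite energy.* Conditioning on everything outside $\{i\}\times(-1,1)$ leaves one spin in a bounded time-dependent field. The log-odds of $\sigma_i$ therefore differs from $2h_i$ by at most $C$. In particular, $J_h(i,j)\le C$ for two sites on the line, and flipping one spin changes $\psi$ by a bounded factor.

*Iteration.* Let $t(r,R)$ denote either $E_{\rm pr}T_\sigma(r,R)^N$ or $\sup_\Pi E_\Pi T_h(r,R)^N$. Equation (12) and mixing give $t(r,R)\le C\,t(r,s)\,t(2s,R)$. Consequently,
$$\limsup_{r\to\infty}t(r,Kr)\le K^{-x+o(1)}\ \ (K\to\infty)\quad\Longrightarrow\quad t(r,R)\le C(r/R)^{x-\eta}. \tag{15}$$
To see this, choose $K$ and then $r_0$ so that $Ct(r,Kr)\le(2K)^{-x+\eta}$ for $r\ge r_0$. Then iterate over radii growing by the factor $2K$.

### B. Two copies of the system

We use the disagreement percolation of Ref. [12], which builds on cluster swapping [15]. Take independent samples $\sigma,\sigma'$ of $\mu_h$. Call a vertex *active* if $(\sigma,\sigma')=(+,-)$ there, and *anti-active* if $(\sigma,\sigma')=(-,+)$. An edge of coupling $K_e$ whose ends are both active, or both anti-active, is opened with probability $1-e^{-4K_e}$. We write $\mathbb P_h,\mathbb E_h$ for this ensemble, and $A\leftrightarrow B$ if an open active path joins $A$ to $B$.

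On the set where the copies differ, $\sigma$ is a zero-field Ising model with couplings $2K_e$, and the open edges are its Fortuin–Kasteleyn (FK) bonds. Exchanging the copies on an open cluster therefore preserves the weight.

Apply this exchange to the cluster $\mathcal C$ of $i$ in the identity $\mathrm{Cov}_h(\Phi,\sigma_i)=\mathbb E_h[\Phi(\sigma)(\sigma_i-\sigma_i')]$. For any function $\Phi$ one obtains
$$\mathrm{Cov}_h(\Phi,\sigma_i)=2\,\mathbb E_h\big[\mathbf 1_{i\ \rm active}\big(\Phi(\sigma)-\Phi(\sigma^{\mathcal C})\big)\big],\qquad G_{ij}=4\,\mathbb P_h(i\leftrightarrow j), \tag{16}$$
where $\sigma^{\mathcal C}$ is $\sigma$ flipped on $\mathcal C$.

Next, let all of $A\cup B$ be active. Exchanging the copies on the clusters meeting $B$ shows that the configurations without a connection have total weight $Z_h(+,-)Z_h(-,+)$. Connection is increasing in $\sigma$ and decreasing in $\sigma'$, so
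$$\mathbb P_h(A\leftrightarrow B\mid\sigma,\sigma'\text{ on }A\cup B)\le1-e^{-4J_h(A,B)}, \tag{17}$$
with equality when $A\cup B$ is active.

### C. The projective fixed point

In this subsection and the next we work on the infinite chain. Let $Q$ be a box of radius $s$ centered at height $3s$. Let $Q'$ be a box of radius $\ell/8$ centered at height $\ell\ge32s$. Their horizontal positions are arbitrary. We claim that
$$E_{\rm pr}J_\sigma(Q,Q')\le C(s/\ell)^{9/8}. \tag{18}$$

For $a=\pm$, let $f_a$ be the indicator that all spins in $Q$ equal $a$, divided by its $\mu$-probability. Define $g_b$ likewise for $Q'$. Then
$$4J_\sigma(Q,Q')=\sum_{a,b}ab\,\ln\left[1+\frac{\mathrm{Cov}_\sigma(f_a,g_b)}{\mu_\sigma(f_a)\mu_\sigma(g_b)}\right].$$
Each term is non-negative by FKG. By mixing, the brackets and the denominators lie between $c$ and $C$. Hence $J_\sigma\le C\sum_{a,b}ab\,\mathrm{Cov}_\sigma(f_a,g_b)$.

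Given the line, the two half-planes are independent and are mirror images in distribution. The mirror image $\theta f_a$ is just $f_a$ translated downward by $6s$. Therefore
$$E_{\rm pr}\mathrm{Cov}_\sigma(f_a,g_b)=\mu\big[(f_a-\theta f_a)g_b\big]=\langle g|e^{-tH}(1-e^{-6sH})|f\rangle . \tag{19}$$
Here $t\ge3\ell/4$ is the vertical gap between the boxes. The vectors $|f\rangle$ and $|g\rangle$ are produced at the two ends of that gap by inserting $f_a-1$ and $g_b-1$ in the path integral.

Since $H\ge0$, we have $\|e^{-tH/2}(1-e^{-6sH})\|\le6s/t$. Moreover, $\|e^{-tH/4}f\|^2$ is the $\mu$-covariance of $f_a$ with a copy of itself across a gap $t/2$. Placing one annulus around each copy and using (a), (12) and (14) bounds this covariance by $C(s/\ell)^{1/4}$. Mixing gives $\|e^{-tH/4}g\|\le C$. The Cauchy–Schwarz inequality now proves Eq. (18).

Appendix B covers a box boundary by such boxes $Q$, shrinking toward the line. It deduces from Eq. (18) that
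$$E_{\rm pr}T_\sigma(r,R)\le C(r/R)^{9/8-\eta}. \tag{20}$$

### D. Arbitrary measurement strength

We now establish the central estimate of this paper:
$$\sup_\Pi E_\Pi T_h(r,R)^N\le C(r/R)^{N/2+5/8-\eta},\qquad N\ge1. \tag{21}$$

Take $A=\{-n,\dots,n\}$ on the line and $B=\partial\Lambda_{3n}$. The function $F$ of Eq. (11) measures how strongly the spins on $A$ favor one boundary condition on $B$. We first show that the weak record asymptotically determines $F$.

Let $d_i=n-|i|+1$. Flipping spin $i$ changes $F$ by four times its effective coupling to $B$, with the rest of $A$ pinned. The line is then pinned up to distance $d_i$ from $i$. By Eqs. (12) and (14), the change is at most
$$a_i=C\,d_i^{-1/2}(d_i/n)^{1/8},\qquad\text{and}\qquad\sum_{i\in A}a_i^2\le C . \tag{22}$$
That this sum is of order one reflects the marginality of a random field on a free Ising boundary [16].

Both $F$ and $\frac12\sum_ia_i\sigma_i-F$ are increasing. As in Newman's covariance inequality [17], FKG gives
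$$\mathrm{Var}_hF\le\tfrac12\sum_ia_i\,\mathrm{Cov}_h(F,\sigma_i).$$
We evaluate the covariances with Eq. (16), flipping the cluster in two stages. First flip its sites within distance $b$ of $i$. The surrounding spins still have their original values, so $F$ changes by at most $CT_\sigma(i;b,d_i)$. Then flip each remaining site $j$, at a cost of at most $a_j$. The result is
$$\mathrm{Var}_hF\le C\sum_ia_i\,\mu_h\big[T_\sigma(i;b,d_i)\big]+\frac14\sum_{|i-j|>b}a_ia_jG_{ij}.$$

Because $E_\Pi\mu_h=\mu$, the Born average of $\mu_h[T_\sigma]$ is a *projective* average, which is at most $Cb/d_i$ by Eq. (20). For the second sum we use Eq. (9) and $2a_ia_j\le a_i^2+a_j^2$. Thus
$$\sup_\Pi E_\Pi\mathrm{Var}_hF\le Cb\,n^{-1/8}+C\chi(b). \tag{23}$$
Letting $n\to\infty$ and then $b\to\infty$ shows, by Eq. (10), that the left side tends to zero.

We next convert this into a bound on $T_h$. Let $\mu^\pm$ be the measures in $\Lambda_{3n}$ with fields $h$ and boundary condition $\pm$. Let $\|\cdot\|_D$ denote total variation distance on a set $D$, and take $n\ge4r$. There are three steps.

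1. On $A$, the density $d\mu^+/d\mu^-$ is proportional to $e^F$. By mixing, $F$ has bounded oscillation and $\mu^-\le C\mu_h$ on $A$. Hence $\|\mu^+-\mu^-\|_A\le C(\mathrm{Var}_hF)^{1/2}$.

2. Given the same spins $\sigma$ on $A$, the two measures differ on $\partial\Lambda_{2r}$ by at most $CT_\sigma(2r,n)$, by (a) and (b).

3. For spins $\alpha$ on $\partial\Lambda_{2r}$, let $\varphi_\pm(\alpha)$ be the partition function of the annulus $(r,2r)$ with inner boundary $\pm$, divided by that of the box $\Lambda_{2r}$. Then
$$e^{4J_h(\partial\Lambda_r,B)}=\frac{\mu^+(\varphi_+)\,\mu^-(\varphi_-)}{\mu^-(\varphi_+)\,\mu^+(\varphi_-)} .$$
Mixing gives $\sup\varphi_\pm\le C\inf\varphi_\pm$. Hence $T_h(r,3n)\le C\|\mu^+-\mu^-\|_{\partial\Lambda_{2r}}$.

Combining the three steps, we obtain for every record
$$T_h(r,3n)\le C(\mathrm{Var}_hF)^{1/2}+C\mu_h\big[T_\sigma(2r,n)\big]. \tag{24}$$

Raise this to the $N$th power, average, and let $r\to\infty$ at fixed $K=3n/r$. The first term is bounded, and its contribution vanishes by Eq. (23). By Jensen's inequality and Eqs. (14) and (20), the second contributes at most
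$$C\,E_{\rm pr}T_\sigma(2r,n)^N\le CK^{-(N-1)/2}K^{-9/8+\eta}.$$
The iteration (15) now gives Eq. (21). By mixing, it also holds on the ring for $R\le L/8$.

## V. Correlation Functions

### A. Upper bound on the measurement-averaged moments

Surround sites $i$ and $j$ by annuli of outer radius $|i-j|/4$. Equation (12), finite energy, mixing and Eq. (21) give
$$E_\Pi J_h(i,j)^N\le C|i-j|^{-N-5/4+\eta}, \tag{25}$$
on the infinite chain and on every ring. Equations (16) and (17) give $G_{ij}\le16J_h(i,j)$. This proves the upper bound in Eq. (1).

### B. A symmetry of the ground-state amplitudes

We work on a ring and let $L\to\infty$ at the end. Let $\omega$ denote the spins other than those at $0$ and $r$, and write $\psi_{ab}(\omega)$ for the amplitude with $\sigma_0=a$ and $\sigma_r=b$. Define
$$w(\omega)=\psi_{++}\psi_{--}-\psi_{+-}\psi_{-+},\qquad\text{so that}\qquad\sum_\omega w(\omega)=-\tfrac12\langle\hat\sigma^y_0\hat\sigma^y_r\rangle . \tag{26}$$
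This relation between conditional amplitudes and a correlation function is familiar from localizable entanglement [18].

Let a tilde denote reversal of all spins, or all outcomes, on $U=\{1,\dots,r-1\}$. Although $\psi$ is not invariant under this operation, we have
$$w(\tilde\omega)=w(\omega)\ge0. \tag{27}$$

To prove this, note that $\psi$ is proportional to the partition function of a half-cylinder. By the argument leading to Eq. (17), $w(\omega)$ is proportional to the weight of two copies that both equal $\omega$ on the boundary and contain an open active path from $0$ to $r$.

By planarity, this path separates $U$ from the rest of the boundary. Reverse both copies on every connected component of $\{\sigma=\sigma'\}$ that meets $U$. An edge between an agreeing and a disagreeing vertex has weight $e^{K_e(\sigma_u\sigma_v+\sigma'_u\sigma'_v)}=1$, so no weight changes. The operation is an involution taking $\omega$ to $\tilde\omega$, which proves Eq. (27). The identity can also be read as a Pfaffian relation among domain-wall amplitudes.

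### C. Multifractality of scaling dimensions

Given $\omega$ and the record, the covariance of the two remaining spins is
$$\frac{4(1-m_0^2)(1-m_r^2)\,w\,(\psi_{++}\psi_{--}+\psi_{+-}\psi_{-+})}{\big[\sum_{a,b}\psi_{ab}^2(1+am_0)(1+bm_r)\big]^2}.$$
The four amplitudes are comparable by finite energy. Equation (9) therefore gives
$$P(\vec m)\,G_{0r}\ge c\,W(\vec m),\qquad W:=(1-m_0^2)(1-m_r^2)\sum_\omega w(\omega)\prod_{i\ne0,r}(1+m_i\omega_i). \tag{28}$$
By Eq. (27), $W$ is invariant under reversal of the outcomes on $U$. By Eqs. (6) and (26), $\int W\asymp r^{-9/4}$, where integrals are taken against $\prod_i\rho(dm_i)$.

The Born density is far from invariant. Let $\tilde P$ be its value at the reversed record. Appendix C shows, using Eq. (21), that
$$\int(P\tilde P)^{1/2}\le C\Big\langle\prod_{j\in U}\hat\sigma^x_j\Big\rangle\asymp r^{-1/4}. \tag{29}$$
The symmetry of $W$, the arithmetic–geometric mean inequality, and Hölder's inequality now give
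$$\begin{aligned}\overline{G_{0r}^{\,N}}&\ge c\int W^N\,\frac{P^{1-N}+\tilde P^{1-N}}2\ \ge\ c\int W^N(P\tilde P)^{(1-N)/2}\\&\ge c\Big(\int W\Big)^N\Big(\int(P\tilde P)^{1/2}\Big)^{1-N}\ \ge\ c\,r^{-2N-1/4}.\end{aligned} \tag{30}$$
This completes the proof of Eq. (1). In particular, the ratio $\overline{G_{0r}^2}/(\overline{G_{0r}})^2$ diverges at least as fast as $r^{1/4-o(1)}$.

Equation (2) gives $2X_1=9/4$ and $13/4\le2X_2\le17/4$. The numerical estimates of Ref. [4], as quoted in Ref. [5], are $2.28$ and $4.02$. The two-loop series of Ref. [3], evaluated at $\epsilon=3/4$, gives $23/8$ and $19/8$.

The exponent proposed in Ref. [5] is thus correct for $N=1$. The full proposal cannot hold for the lattice model, however. Since $G_{0r}\ge0$, the Cauchy–Schwarz inequality requires $X_1+X_3\le2X_2$, whereas the proposed values give $17/4$ on the left and $4$ on the right.

## VI. Entanglement Entropies

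We bound the tail of the Schmidt spectrum, as is customary in proofs of area laws, and exploit the positivity of the measured wave function (compare Ref. [19]).

Let $A$ be an interval of the ring. Let $V$ consist of the $d$ sites on each side of its two ends, so that $|V|\le4d$. Let $\mathcal I_d$ be the mutual information under $\mu_h$ between the spins in $A\setminus V$ and those in $A^c\setminus V$, conditioned on the spins in $V$.

The chain rule writes $\overline{\mathcal I_d}$ as a sum over pairs $i\in A\setminus V$ and $j\in A^c\setminus V$. Each term is the mutual information of $\sigma_i$ and $\sigma_j$, given the record and the spins on some fixed set $\Pi$. Mutual information is bounded by the $\chi^2$ divergence, so property (a) bounds this term by $E_\Pi(e^{4J_h(i,j)}-1)^2$.

There are at most $2u$ such pairs at distance $u$. Equation (25) with $N=2$ therefore gives
$$\overline{\mathcal I_d}\le C\sum_{u\ge2d}u\cdot u^{-13/4+\eta}\le Cd^{-5/4+\eta}. \tag{31}$$

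Let $\nu$ be the distribution of the line under $\mu_h$. Let $\nu'$ be obtained from it by making the two sides independent given $V$. The state with amplitudes $\sqrt{\nu'}$ has Schmidt rank at most $16^d$. The relative entropy of $\nu$ with respect to $\nu'$ is $\mathcal I_d$, so Jensen's inequality gives
$$\Big(\sum_\sigma\sqrt{\nu\nu'}\Big)^2\ge e^{-\mathcal I_d}\ge1-\mathcal I_d .$$
The squared overlap with a state of Schmidt rank $D$ cannot exceed the sum of the $D$ largest Schmidt weights. The weights $p_1\ge p_2\ge\dots$ of the measured state therefore satisfy $\sum_{k>16^d}p_k\le\mathcal I_d$.

Comparison with the distribution $6/(\pi k)^2$ gives $S_{1,A}\le\ln(\pi^2/6)+2\sum_kp_k\ln k$. Taking $\eta<1/4$, we conclude that
$$\overline{S_{1,A}}\le\ln\frac{\pi^2}6+2\ln16\,\Big(1+\sum_{d\ge1}\overline{\mathcal I_d}\Big)\le C. \tag{32}$$
Rényi entropies decrease with their index, so Eq. (3) follows. Thus $c_n^{(\rm eff)}=0$ for all $n\ge1$.

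## VII. Effective Ground-State Degeneracy

For finitely many outcomes, the Shannon entropies $\mathsf H$ on the ring obey
$$\mathsf H(\vec m)=\mathsf H(\sigma)+L\,\mathsf H(m_0|\sigma_0)-\mathsf H(\sigma|\vec m). \tag{33}$$
The first term on the right is $S^{\rm proj}_{\rm Shannon}$. We must show that the last term has no size-independent part.

Apply the chain rule in a uniformly random order. Then $\mathsf H(\sigma|\vec m)/L$ is the average of $\mathsf H(\sigma_0|Y)$, where $Y=(\vec m,\sigma_\Pi)$. Here $\Pi$ contains each site other than $0$ independently, with a probability that is itself uniform in $[0,1]$. It suffices to compare $\mathsf H(\sigma_0|Y)$ on the ring and on the infinite chain, uniformly in $\Pi$.

Let $Y_d$ be the data within distance $d$ of the origin. Let $D$ be the largest power of 2 not exceeding $L/16$, and put $\Delta_d=\mathsf H(\sigma_0|Y_d)-\mathsf H(\sigma_0|Y_{2d})$. In both geometries,
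$$\mathsf H(\sigma_0|Y)=\mathsf H(\sigma_0|Y_2)-\sum_{d=2,4,\dots,D/2}\Delta_d+O(L^{-13/8+\eta}). \tag{34}$$
The remainder is a mutual information, bounded by $CE_\Pi T_h(1,D)^2$ as in Section VI.

Appendix D shows that the distributions of $n\le L/2$ consecutive spins in the two geometries differ by at most $C(n/L)^2$ in total variation. All configurations of five spins have probability at least $c$. The first term of Eq. (34) therefore differs between the geometries by $O(L^{-2})$.

For the other terms, let $\pi_d$ be the probability of $\sigma_0=+$ given $Y_d$ on the infinite chain, and let primes refer to the ring. Then $\Delta_d=E_\Pi\,\mathsf D(\pi_{2d}\|\pi_d)$, where $\mathsf D$ is the binary relative entropy.

The four numbers $\pi_d,\pi_{2d},\pi_d',\pi_{2d}'$ are averages of one conditional probability over boundary conditions on $\partial\Lambda_d$. Their log-odds thus lie in a common interval of length $CT$, where $T=T_h(1,d)$. On that interval $\mathsf D\le CT^2$, and both partial derivatives of $\mathsf D$ are at most $CT$ in magnitude.

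Let $\mathcal R$ be the density of $Y_{2d}$ on the ring relative to the infinite chain, and set
$$v=|\pi_d-\pi'_d|+|\pi_{2d}-\pi'_{2d}|+|\mathcal R-1| .$$
Mixing gives $v\le C$, and Appendix D gives $E_\Pi v\le C(d/L)^2$. For $0<\gamma<1$, Hölder's inequality and Eq. (21) yield
$$\begin{aligned}|\Delta_d'-\Delta_d|&\le C\,E_\Pi\big[T\min(T,v)\big]\le C\big(E_\Pi T^{\frac{2-\gamma}{1-\gamma}}\big)^{1-\gamma}(E_\Pi v)^\gamma\\&\le C\,d^{-(13-9\gamma)/8+\eta}\,(d/L)^{2\gamma}.\end{aligned} \tag{35}$$
At $\gamma=13/25$ the right side is $Cd^\eta L^{-26/25}$. Summing over $d$, multiplying by $L$, and taking $\eta$ small proves Eq. (4).

Consequently, if the projective entropy has an expansion $fL-S_{\rm eff}+o(1)$, the entropy of the weak record has one with the *same* $S_{\rm eff}=\ln g_{\rm eff}$. The projective value is known numerically to be $-0.2543925(5)$ [6].

## VIII. Conclusions and Discussion

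Arbitrarily weak Born-rule spin measurements remove the logarithmic entanglement of the critical Ising ground state. They give the projective value of the effective boundary entropy, while leaving algebraic, multifractal correlations with $X_1=9/8$. This proves the flow observed numerically in Ref. [4], and excludes a fixed point with logarithmic von Neumann entropy at any nonzero strength of these measurements.

Several questions remain open. For $N>1$ we have bounded $X_N$ but not determined it. We have not removed the factor $r^{o(1)}$ from the first moment or treated Rényi indices below 1. Nor does the argument give the dependence of the constants on $\kappa$.

The results do not conflict with the expansion of Ref. [3] at small $\epsilon$, and they do not cover its tricritical problem. Our proof needs the measured operators to separate the two half-planes when pinned. It also needs a free-boundary exponent of at least $1/2$, a condition that the Ising model meets with equality.

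## Appendix A: Zero-Field Crossing Estimates

We use the following result for the critical FK representation of the quantum chain (Proposition 5.7 of Ref. [20], extending Ref. [21]). In a rectangle of fixed aspect ratio with arbitrary boundary conditions, horizontal and vertical crossings have probabilities in $[c,1-c]$. The deductions below are standard.

By FKG, an annulus of ratio 2 contains an open circuit with probability at least $c$, whatever the outside configuration. The same holds for dual circuits, and for half-circuits in a half-plane with a free boundary.

At zero field, $\tanh J_0$ is the FK crossing probability of the annulus with each of its two boundaries wired. A dual circuit prevents a crossing. Together with property (c), this proves the first bound in Eq. (14).

Let $\phi$ be the FK measure in the plane or in the free half-plane. Put $u(r,R)=\phi(\partial\Lambda_r\leftrightarrow\partial\Lambda_R)$ and $u(R)=\phi(0\leftrightarrow\partial\Lambda_R)$, where the arrows now denote FK connections.

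For $R\ge8r$, condition on the innermost open circuit in $(r,2r)$ and the outermost one in $(R/2,R)$. The measure between them dominates the wired annulus measure, so $\tanh J_0\le Cu(2r,R/2)$. The same comparison, together with gluing by circuits and rectangle crossings, gives
$$\phi\big(0\leftrightarrow(4R,0)\big)\asymp u(R)^2,\qquad u(R)\ge c\,u(r)\,u(r,R).$$
A two-point function $\asymp R^{-2X}$ therefore implies $\tanh J_0\le C(r/R)^X$.

In the plane, $X=1/8$ by Eq. (6). The free boundary state $\langle\rightarrow|$ has all spins along $x$ and is the Jordan–Wigner vacuum. Its two-point function is the pair amplitude of the Bogoliubov ground state:
$$\frac{\langle\rightarrow|\hat\sigma_0^z\hat\sigma_r^z|0\rangle}{\langle\rightarrow|0\rangle}=\frac1\pi\int_0^\pi\tan\frac{\pi-k}4\,\sin kr\,dk\sim\frac1{\pi r}.$$
Hence $X=1/2$ on the boundary. Deleting a pinned line splits the annulus into two free half-annuli, whose couplings add. Property (c) now gives the remaining bounds in Eq. (14).

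## Appendix B: From Boxes to Annuli

Pin the line to $\sigma$, fix a large $K$, and let $R=Kr$. The equality case of Eq. (17), with mixing at both ends of the annulus, gives
$$T_\sigma(r,R)\le C\,\mathbb P_\sigma(\partial\Lambda_{2r}\leftrightarrow\partial\Lambda_{R/2}).$$
An active path cannot touch the pinned line, so by symmetry we consider the upper half-plane. Set $M=\lceil A_0\ln K\rceil$ and $\ell=R/(20M)$. For large $K$ we have $\ell\ge32r$. Every path falls into one of three cases.

(i) *It reaches $|x|=R/2$ while staying below height $\ell$.* It then crosses $M$ disjoint annuli of radii $\ell$ and $2\ell$ placed along the line. By Eqs. (14) and (17), this has probability at most $2(1-c)^M$. That is below $K^{-2}$ for a sufficiently large constant $A_0$.

(ii) *It starts below height 2.* It then crosses an annulus of radii $2$ and $r$ around $(\pm2r,0)$. By Eqs. (14) and (17), this has probability at most $Cr^{-1/2}$.

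(iii) *It starts at height at least 2 and reaches height $\ell$ within $\Lambda_{R/2}$.* Cover the possible starting points by boxes $Q$ of radii $s=1,2,4,\ldots\le r$, centered at heights $3s$. A bounded number of each size suffices. Cover $[-R/2,R/2]\times\{\ell\}$ by $O(M)$ boxes $Q'$ of radius $\ell/8$. The path joins some $Q$ to some $Q'$. By Eqs. (17) and (18), the averaged probability of this is at most
$$CM\sum_s(s/\ell)^{9/8}\le CM(M/K)^{9/8}.$$

Hence $\limsup_{r\to\infty}E_{\rm pr}T_\sigma(r,Kr)\le CK^{-9/8}(\ln K)^{17/8}$. Equation (15) gives Eq. (20).

## Appendix C: Overlap of the Record with Its Reversal

Let $P_\Pi(y)$ be the Born density of the data $y=(\vec m,\sigma_\Pi)$. Define
$$\mathcal B_\Pi=\int\sqrt{P_\Pi(y)P_\Pi(\tilde y)},$$
where the integral includes the sum over $\sigma_\Pi$. Then $\mathcal B_\emptyset$ is the left side of Eq. (29), while
$$\mathcal B_{\rm all}=\sum_\sigma\psi(\sigma)\psi(\tilde\sigma)=\Big\langle\prod_{j\in U}\hat\sigma_j^x\Big\rangle .$$

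We add the sites to $\Pi$ one at a time. By global spin symmetry, reversing $U$ is equivalent to reversing its complement. We may therefore assume that the added site $i$ is not in the reversed set. Let $d\le L/8$ be the largest radius for which $\Lambda_d(i)$ avoids that set.

Let $\delta$ be the difference between the log-odds of $\sigma_i$ given $y$ and given $\tilde y$. Since $(\ln\cosh)''\le1$, the square roots of these two distributions have overlap at least $e^{-\delta^2/32}$. Jensen's inequality gives
$$\frac{\mathcal B_{\Pi\cup\{i\}}}{\mathcal B_\Pi}\ge\exp\left(-\frac{E_\Pi[\Psi\delta^2]}{32\,E_\Pi\Psi}\right),\qquad\Psi=\sqrt{\frac{P_\Pi(\tilde y)}{P_\Pi(y)}} .$$

The two sets of data agree in $\Lambda_d(i)$. Properties (a) and (b), with finite energy for small $d$, give $|\delta|\le CT_h(i;1,d/4)$.

Changing the data in $\Lambda_{d/2}(i)$ multiplies $\Psi^2$ by a cross ratio of averaged partition functions across the annulus $(d/2,d)$. This ratio is bounded by (a) and Eq. (14). Up to bounded factors, $\Psi$ is therefore a function of the data outside $\Lambda_{d/2}(i)$. Mixing and Eq. (21) give
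$$\frac{E_\Pi[\Psi\delta^2]}{E_\Pi\Psi}\le C\,E_\Pi T_h(i;1,d/4)^2\le C(1+d)^{-3/2}.$$
The sum over $i$ is bounded uniformly in $r$ and $L$. Hence $\mathcal B_{\rm all}\ge c\,\mathcal B_\emptyset$, which is Eq. (29).

## Appendix D: Finite-Size Corrections to the Spin Distribution

By spin symmetry, the distribution of $n$ consecutive spins is determined by the bond variables $\hat\sigma^z_j\hat\sigma^z_{j+1}$. These are Majorana bilinears, measured in a Gaussian state. Up to sign conventions, the nonzero blocks of its covariance matrix $\Gamma$ have entries $1/\big(L\sin[\pi(j-k+\frac12)/L]\big)$.

Two Gaussian states differ in trace norm by at most $\frac12\|\delta\Gamma\|_1$ [22]. For completeness, interpolate $\Gamma$ linearly and bring $\delta\Gamma$ to $2\times2$ block form. By Wick's theorem, differentiating an expectation value with respect to $\Gamma_{ab}$ removes $\gamma_a$ and $\gamma_b$ from the observable. Each removal is half a graded commutator with a Majorana operator, and so does not increase the operator norm. Summing over the blocks proves the bound.

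Now expand
$$\frac1{\sin\pi z}-\frac1{\pi z}=\sum_{p\ge1}b_pz^p,\qquad|z|<1 .$$
The $n\times n$ matrix with entries $(j-k+\frac12)^p$ has rank at most $p+1$ and Frobenius norm at most $n^{p+1}$. For $n\le L/2$, it follows that
$$\|\delta\Gamma\|_1\le2\sum_{p\ge1}|b_p|\sqrt{p+1}\,(n/L)^{p+1}\le C(n/L)^2 .$$
This is the bound used in Section VII.
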